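# Hölder functions are operator Hölder: a proof by tridiagonal truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksandrov and Peller proved that $\|f(A)-f(B)\|\le c_\alpha\|f\|_{\Lambda_\alpha}\|A-B\|^\alpha$ for self-adjoint $A,B$ and $0<\alpha<1$. We give a half-page proof that uses only spectral projections, the triangle inequality and Pythagoras' theorem. The function $f$ is never smoothed or decomposed. The proof also works for normal operators, where it answers two questions of Aleksandrov and Peller. A second short argument, based on one calculus identity, gives their theorem for all Hölder–Zygmund classes.

## 1. Introduction

For a continuous function $f:\mathbb R\to\mathbb C$, a self-adjoint operator $A$ and a bounded self-adjoint operator $K$, put

$$
\Delta_y^mf(x)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+jy),\qquad
\Delta_K^mf(A)=\sum_{j=0}^m(-1)^{m-j}\binom mj f(A+jK).
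$$

For $\alpha>0$, the Hölder–Zygmund class $\Lambda_\alpha$ is defined by the seminorm $\|f\|_{\Lambda_\alpha}=\sup_{y\ne0}|y|^{-\alpha}\|\Delta_y^{\lfloor\alpha\rfloor+1}f\|_\infty$. The main theorem of [1] has two parts.

**Theorem** (Aleksandrov–Peller [1, Theorems 4.1 and 4.2]).

**(I)** *If $0<\alpha<1$ and $A,B$ are self-adjoint with $A-B$ bounded, then*
$$\|f(A)-f(B)\|\le c_\alpha\|f\|_{\Lambda_\alpha}\|A-B\|^\alpha .$$

**(II)** *If $0<\alpha<m$, then*
$$\|\Delta_K^mf(A)\|\le c_{\alpha,m}\|f\|_{\Lambda_\alpha}\|K\|^\alpha .$$

### Known proofs

The proof in [1] splits $f$ into Littlewood–Paley pieces. It estimates the pieces by double and multiple operator integrals, using Peller's bounds for divided differences of band-limited functions.

The simplest proof we know is the later one of Aleksandrov and Peller [2]; see also their survey [4]. It avoids operator integrals and has three ingredients:

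1. a decomposition of $f$ into band-limited pieces, with bounds on the pieces and control of the low-frequency tail;
2. an operator Bernstein inequality for entire functions of exponential type;
3. the summation of geometric series.

Nikolskaya and Farforovskaya [11] proved (I) independently, using Hadamard–Schur multipliers, with a constant of order $(1-\alpha)^{-2}$. (We rely on the published summary of that paper.)

Aleksandrov, Peller, Potapov and Sukochev [5] extended (I) to normal operators. This required a new operator integral formula and new Schur multiplier estimates.

### What is new

**A proof of (I) by linear algebra (Section 2).** Of the three ingredients above, only a geometric series remains. We write $f(A)-f(B)$ as a block matrix, keep its tridiagonal part, and double the size of the blocks until nothing is left out. This gives $c_\alpha\le32/(1-\alpha)$. The same argument covers arbitrary moduli of continuity and quasicommutators.

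**A stronger theorem for normal operators (Section 3).** Aleksandrov and Peller [3] proved
$$
\|f(N_1)R-Rf(N_2)\|\le C(1-\alpha)^{-2}\|f\|_{\Lambda_\alpha}\|N_1R-RN_2\|^\alpha\|R\|^{1-\alpha}
\tag{1}
$$
for normal $N_1,N_2$ and bounded $R$. For a general modulus of continuity $\omega$, their bound involves $\omega_{**}=(\omega_*)_*$, where
$$\omega_*(\delta)=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt .$$
They left open [3, §1] whether $(1-\alpha)^{-2}$ can be replaced by $(1-\alpha)^{-1}$, and $\omega_{**}$ by $\omega_*$. Our proof, with squares in place of intervals, shows that both replacements are possible. We know of no earlier answer.

**A direct proof of (II) (Section 4).** An explicit formula expresses $f(A)$ through the finite differences that define $\Lambda_\alpha$. The estimate then follows from the resolvent identity and the Cauchy–Schwarz inequality.

Neither proof uses the Fourier transform, complex function theory, multiple operator integrals, interpolation, or any result of the papers cited. Unbounded operators are allowed throughout. We do not treat the companion results of [1] for contractions or for higher differences of unitary operators.

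### Conventions

Throughout, $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing, $\delta>0$, and
$$
\Sigma(\delta)=\sum_{n\ge0}2^{-n}\omega(2^n\delta).
$$
Splitting the integral defining $\omega_*$ at the points $2^n\delta$ shows that $\Sigma(\delta)\le2\omega_*(\delta)$. For $\omega(t)=t^\alpha$ with $0<\alpha<1$,
$$
\Sigma(\delta)=\frac{\delta^\alpha}{1-2^{\alpha-1}}\le\frac{2\delta^\alpha}{1-\alpha}.
\tag{2}
$$

For unbounded $M,N$ and finite $C$, the inequality $\|MX-XN\|\le C$ means that $X$ maps $\operatorname{dom}N$ into $\operatorname{dom}M$ and that $\|MXu-XNu\|\le C\|u\|$ on $\operatorname{dom}N$.

## 2. Proof of (I)

**Theorem 1.** *Let $f:\mathbb R\to\mathbb C$ be continuous, with $|f(x)-f(y)|\le\omega(|x-y|)$. Let $A,B$ be self-adjoint, and suppose that $\|X\|\le1$ and $\|AX-XB\|\le\delta$. Then*
$$\|f(A)X-Xf(B)\|\le16\,\Sigma(\delta).$$

By (2), statement (I) is the case where $X$ is the identity. Theorem 1 also contains the estimates for general moduli and quasicommutators in [1, Theorems 7.1, 10.5 and 10.6].

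**Proof.** First let $A,B$ be bounded, with spectral measures $E,F$. Put $T=f(A)X-Xf(B)$. For intervals $I,J$ define the blocks
$$
X_{IJ}=E(I)XF(J),\qquad T_{IJ}=E(I)TF(J)=f(A)X_{IJ}-X_{IJ}f(B).
$$
We make three observations.

**(a)** *If $I\cup J$ lies within distance $\rho$ of a point $c$, then $\|T_{IJ}\|\le2\omega(\rho)\|X_{IJ}\|$.*

Indeed, replacing $f$ by $f-f(c)$ does not change $T_{IJ}$, and $|f-f(c)|\le\omega(\rho)$ on $I\cup J$.

**(b)** *If $|z-c|\le r$ on $I$ and $|z-c|\ge r+d$ on $J$, where $d>0$, then $\|X_{IJ}\|\le\delta/d$.*

Indeed, $(A-c)X_{IJ}-X_{IJ}(B-c)=E(I)(AX-XB)F(J)$, so
$$
(r+d)\|X_{IJ}\|\le\|X_{IJ}(B-c)\|\le\|(A-c)X_{IJ}\|+\delta\le r\|X_{IJ}\|+\delta .
$$

**(c)** *If the $I_k$ are pairwise disjoint and the $J_k$ are pairwise disjoint, then $\|\sum_kT_{I_kJ_k}\|\le\max_k\|T_{I_kJ_k}\|$.*

Indeed, $\|\sum_kT_{I_kJ_k}u\|^2=\sum_k\|T_{I_kJ_k}F(J_k)u\|^2$ and $\sum_k\|F(J_k)u\|^2\le\|u\|^2$.

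Now cut $\mathbb R$ into the intervals $I_i=[ih,(i+1)h)$, $i\in\mathbb Z$, and let
$$
S_h=\sum_{|i-j|\le1}T_{I_iI_j}
$$
be the tridiagonal part of $T$ at scale $h$. Only finitely many blocks are nonzero. There are three diagonals, so (a) and (c) give
$$\|S_h\|\le 3\cdot2\omega(h).$$

The operator $S_{2h}$ is the sum of the blocks $T_{I_iI_j}$ with $|\lfloor i/2\rfloor-\lfloor j/2\rfloor|\le1$. Hence $S_{2h}-S_h$ is a sum of blocks lying on the four diagonals $i-j=\pm2,\pm3$. To each such block, (a) applies with $\rho=2h$, and (b) applies with $r=h/2$ and $d=h$. By (c),
$$
\|S_{2h}-S_h\|\le4\cdot2\omega(2h)\cdot\frac\delta h .
$$

For large $h$ both spectra lie in $I_{-1}\cup I_0$, and then $S_h=T$. Starting from $h=\delta$ and doubling, we obtain
$$
\|T\|\le6\omega(\delta)+8\sum_{n\ge0}2^{-n}\omega(2^{n+1}\delta)\le16\,\Sigma(\delta).
$$
This proves the theorem for bounded operators.

*Unbounded operators.* We may assume $\Sigma(\delta)<\infty$. The argument above does not require $A$ and $B$ to act on the same space. Let $P,Q$ be the spectral projections of $A,B$ for $\{|z|\le R\}$. Apply the bounded case to $A|_{\operatorname{ran}P}$, $B|_{\operatorname{ran}Q}$ and $PXQ$, and let $R\to\infty$. This gives
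$$
|\langle Xu,f(A)^*v\rangle-\langle Xf(B)u,v\rangle|\le16\,\Sigma(\delta)\|u\|\|v\|
$$
for $u\in\operatorname{dom}f(B)$ and $v\in\operatorname{dom}f(A)^*$. Hence $Xu$ lies in the domain of $f(A)^{**}=f(A)$, and the asserted bound holds. ∎

Observation (b) and its proof are the classical $\sin\theta$ estimate of Davis and Kahan [8]. The grouping of blocks is the Whitney decomposition of the complement of the diagonal, familiar from the fast multipole method [9]. Spectral block matrices at a single scale have been used for commutator estimates before, for example by Christensen [7]. The final truncation is the standard one, as in [2, §4].

## 3. The same proof for normal operators

**Theorem 2.** *Let $A,B$ be normal, and suppose that $\|X\|\le1$ and $\|AX-XB\|\le\delta$. Let $f$ be continuous on $\sigma(A)\cup\sigma(B)$, with $|f(z)-f(w)|\le\omega(|z-w|)$. Then*
$$\|f(A)X-Xf(B)\|\le658\,\Sigma(\delta).$$

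**Proof.** As above, we may assume that $A$ and $B$ are bounded. Observations (a)–(c) hold with the same proofs for Borel sets $I,J\subset\mathbb C$, provided that $f(c)$ is defined in (a).

Cut the plane into the squares $I_i=h\,(i+[0,1)^2)$, $i\in\mathbb Z^2$. Define $S_h$ as before, reading $|i-j|$ as the maximum norm. Then $S_h$ has $9$ diagonals. The blocks of $S_{2h}-S_h$ lie on the $7^2-3^2=40$ diagonals with $2\le|i-j|\le3$.

If $|i-j|\le3$, then (a) applies with $\rho=6h$ and any $c\in I_i\cap\sigma(A)$. If there is no such $c$, the block is zero. If $|i-j|\ge2$, then (b) applies with $c$ the centre of $I_i$ and $r=d=3h/4$. Therefore
$$
\|S_h\|\le18\,\omega(6h),\qquad
\|S_{2h}-S_h\|\le40\cdot2\omega(6h)\cdot\frac{4\delta}{3h}=640\,\omega(6h)\frac{\delta}{6h}.
$$
For large $h$ the spectra lie in the four squares around $0$, so $S_h=T$. Start from $h=\delta/6$ and sum. ∎

Taking $X=R/\|R\|$ gives (1) with the constant $1316/(1-\alpha)$. For a general modulus, $\Sigma\le2\omega_*$ gives the bound in terms of $\omega_*$. This answers both questions from [3].

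Unitary operators are normal, so Theorem 2 also contains [1, Theorems 5.1 and 7.6].

## 4. Proof of (II)

This section is independent of Sections 2 and 3. The symbol $C_m$ denotes constants that depend only on $m$.

**Theorem 3.** *Let $m\ge1$, and let $f:\mathbb R\to\mathbb C$ be continuous, with $\|\Delta_y^mf\|_\infty\le\omega(|y|)$. Let $A,K$ be self-adjoint, with $\|K\|\le\delta$. Then*
$$
\|\Delta_K^mf(A)\|\le C_m\int_0^\infty\omega(y)\min\{1,\delta/y\}^m\,\frac{dy}y .
\tag{3}
$$

If $f\in\Lambda_\alpha$ and $0<\alpha<m$, we may take $\omega(y)=2^m\|f\|_{\Lambda_\alpha}y^\alpha$. The integral then equals
$$2^m\|f\|_{\Lambda_\alpha}\Big(\frac1\alpha+\frac1{m-\alpha}\Big)\delta^\alpha,$$
which gives (II). The Zygmund class is the case $\alpha=1$, $m=2$.

For unbounded $A$, the operator $\Delta_K^mf(A)$ is initially defined on $\bigcap_j\operatorname{dom}f(A+jK)$. The proof extends it to the whole space with the bound (3). We check afterwards that the extension is the one used in [1].

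The proof pairs a Calderón-type reproducing formula with a resolvent estimate. That general strategy is familiar from the Helffer–Sjöstrand formula [10] and from Besov functional calculus [6]. Here the formula contains the finite differences themselves, and it reduces to Frullani's integral.

**Lemma 4.** *For each $n\ge1$ there is a constant $\gamma_n\ne0$ with the following property. If $g$ is continuous with compact support and $\int_0^1\|\Delta_y^ng\|_\infty\,dy/y<\infty$, then*
$$
\iint_{\mathbb R^2}\frac{\Delta_y^ng(x)}{(x-\lambda)^2+y^2}\,dx\,dy=\gamma_n\,g(\lambda),\qquad\lambda\in\mathbb R .
\tag{4}
$$
*The integral of the absolute value is bounded uniformly in $\lambda$.*

**Proof.** The $x$-integral of the absolute value is at most $\pi\|\Delta_y^ng\|_\infty/|y|$. It is also at most $2^n\|g\|_{L^1}/y^2$. This proves the last assertion.

Put
$$
c_k=(-1)^{n-k}\binom nk,\qquad a_k=\sqrt{1+k^2},\qquad G(r)=\int_0^{2\pi}g(\lambda+r\cos\theta)\,d\theta .
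$$
The function $G$ is continuous. Since $g$ has compact support, $G(r)=O(1/r)$ at infinity.

Use polar coordinates $x=\lambda+r\cos\theta$, $y=r\sin\theta$. Since $\cos\theta+k\sin\theta=a_k\cos(\theta-\theta_k)$ for some $\theta_k$, the angular integral of $g(x+ky)$ is $G(a_kr)$. As $\sum c_k=0$, the part of (4) with $r>\varepsilon$ equals
$$
\sum_{k=0}^nc_k\int_{a_k\varepsilon}^\infty G(r)\frac{dr}r
=-\sum_{k=0}^nc_k\int_\varepsilon^{a_k\varepsilon}G(r)\frac{dr}r .
$$
As $\varepsilon\to0$ this tends to $-G(0)\sum c_k\log a_k$. So (4) holds with $\gamma_n=-\pi\sum c_k\log(1+k^2)$.

Finally, $\gamma_n=0$ would mean
$$\prod_{k\text{ odd}}(1+k^2)^{\binom nk}=\prod_{k\text{ even}}(1+k^2)^{\binom nk}.$$
This is impossible, because the left side is even and the right side is odd. ∎

Fix unit vectors $u,v$. For $y\ne0$ put
$$
q_{x,y}(\lambda)=\frac1{(x-\lambda)^2+y^2},\qquad
\kappa(x,y)=\langle\Delta_K^mq_{x,y}(A)u,v\rangle .
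$$

**Lemma 5.** *For $y\neq0$,*
$$\int_{\mathbb R}|\kappa(x,y)|\,dx\le\frac\pi{|y|}\min\Big\{2^m,\ \frac{m!\,\delta^m}{|y|^m}\Big\}.$$

**Proof.** Let $z=x+iy$ and $R_j=(A+jK-z)^{-1}$. By the spectral theorem, for every unit vector $w$,
$$
\int_{\mathbb R}\|R_jw\|^2dx=\int_{\mathbb R}\|R_j^*w\|^2dx=\frac\pi{|y|}.
\tag{5}
$$
Since $q_{x,y}(A+jK)=R_j^*R_j$, the Cauchy–Schwarz inequality gives the first bound.

For the second bound we use the identity
$$
\sum_{j=0}^m(-1)^{m-j}\binom mjR_j=(-1)^mm!\,R_0KR_1K\cdots KR_m .
\tag{6}
$$
It follows by induction from $R_{j+1}-R_j=-R_jKR_{j+1}$. To pass from $R_0K\cdots KR_m$ to $R_1K\cdots KR_{m+1}$, raise the indices one at a time, starting from the right. Each of the $m+1$ steps adds $-R_0K\cdots KR_{m+1}$.

Now
$$
|\langle R_0K\cdots KR_mu,v\rangle|\le\delta^m|y|^{1-m}\|R_mu\|\,\|R_0^*v\| .
$$
By (5) and Cauchy–Schwarz, the $x$-integral of this is at most $\pi\delta^m/|y|^m$. The same holds with $\bar z$ in place of $z$. The second bound now follows from (6) and
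$$q_{x,y}(\lambda)=\frac1{2iy}\Big(\frac1{\lambda-z}-\frac1{\lambda-\bar z}\Big).\qquad∎$$

**Proof of Theorem 3.** Assume that the integral in (3) is finite. For $g$ as in Lemma 4, integrate (4) against the spectral measures of the operators $A+jK$. Fubini's theorem gives
$$
\langle\Delta_K^mg(A)u,v\rangle=\frac1{\gamma_n}\iint\Delta_y^ng(x)\,\kappa(x,y)\,dx\,dy .
\tag{7}
$$
If $f$ has compact support, take $g=f$ and $n=m$. Then Lemma 5 gives (3). It remains only to remove the support assumption.

We first show that $f(x)=o(|x|^m)$. For continuous $\varphi$ let $\ell_k(\varphi)=\limsup_{|x|\to\infty}|\varphi(x)|/|x|^k$. Summing along arithmetic progressions of step $h>0$ gives $\ell_{k+1}(\varphi)\le\ell_k(\Delta_h\varphi)/h$ for $k\ge0$. Hence $\ell_m(f)\le\inf_h\omega(h)/h^m$. This infimum is $0$, since the integral in (3) is finite. Thus
$$
M_R:=\max_{|x|\le(2m+1)R}|f(x)|=o(R^m).
$$

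Fix a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $[-1,1]$ and equals $1$ near $0$. Put $\chi_R(x)=\chi(x/R)$ and $f_R=\chi_Rf$. We claim that
$$
\|\Delta_y^{2m}f_R\|_\infty\le8^m\omega(|y|)+C_mM_R\min\{1,|y|/R\}^{m+1}.
\tag{8}
$$
For $|y|>R$ this follows from $\|f_R\|_\infty\le M_R$. For $|y|\le R$, use the Leibniz rule
$$
\Delta_y^{2m}f_R(x)=\sum_{j=0}^{2m}\binom{2m}j\Delta_y^jf(x)\,\Delta_y^{2m-j}\chi_R(x+jy).
$$
The terms with $j\ge m$ contribute at most $8^m\omega(|y|)$. In a nonzero term with $j<m$, the function $f$ is evaluated only in $[-(2m+1)R,(2m+1)R]$, and $\chi_R$ is differenced at least $m+1$ times. This proves (8).

Apply (7) with $g=f_R$ and $n=2m$, and let $R\to\infty$. The integrands converge pointwise. By Lemma 5, the first term in (8) is integrable against $|\kappa|$, and the integral of the second against $|\kappa|$ is at most $C_m\delta^mM_R/R^m\to0$. Dominated convergence therefore gives
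$$
\lim_{R\to\infty}\langle\Delta_K^mf_R(A)u,v\rangle
=\frac1{\gamma_{2m}}\iint\Delta_y^{2m}f(x)\,\kappa(x,y)\,dx\,dy .
\tag{9}
$$
Since $|\Delta_y^{2m}f|\le2^m\omega(|y|)$, Lemma 5 shows that this limit defines a bounded operator obeying (3). By the spectral theorem, that operator agrees with $\Delta_K^mf(A)$ on $\bigcap_j\operatorname{dom}f(A+jK)$. This is the whole space if $A$ or $f$ is bounded. ∎

**Agreement with the convention of [1].** For unbounded $A$ and $f\in\Lambda_\alpha$, the operator $\Delta_K^mf(A)$ is defined in [1] as $\sum_{k\in\mathbb Z}\Delta_K^m\varphi_k(A)$, where the $\varphi_k$ are the Littlewood–Paley pieces of $f$. These are bounded functions satisfying
$$\sum_k\Delta_y^m\varphi_k=\Delta_y^mf,\qquad \sum_k\|\Delta_y^m\varphi_k\|_\infty=O(|y|^\alpha).$$
So (9), applied to the $\varphi_k$, can be summed under the integral sign, and the two definitions coincide.

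For completeness, we also recover the bound for general moduli of order $m$ in [1, Theorem 11.1].

**Corollary 6.** *Under the hypotheses of Theorem 3,*
$$\|\Delta_K^mf(A)\|\le C_m\,\delta^m\int_\delta^\infty\frac{\omega(y)}{y^{m+1}}\,dy .$$

**Proof.** Take the classical Steklov mean
$$
g(x)=\sum_{k=1}^m(-1)^{k-1}\binom mk\int_{[0,1]^m}f\Big(x+\frac{k\delta}m(t_1+\dots+t_m)\Big)\,dt .
$$
Then $f-g$ is an average of the functions $(-1)^m\Delta_\tau^mf$ with $0\le\tau\le\delta$. Hence $\|\Delta_K^m(f-g)(A)\|\le2^m\omega(\delta)$.

The $m$th derivative of the $k$th integral is $s^{-m}\Delta_s^mf$, where $s=k\delta/m$. So $\|g^{(m)}\|_\infty\le(2m/\delta)^m\omega(\delta)$. Consequently, for $y>0$,
$$
\|\Delta_y^mg\|_\infty\le\min\{(2my/\delta)^m\omega(\delta),\ 2^m\omega(y)\}.
$$
Apply Theorem 3 to $g$, using the first bound for $y\le\delta$ and the second for $y>\delta$. The result follows because $\omega(\delta)\le m\delta^m\int_\delta^\infty\omega(y)y^{-m-1}dy$. ∎
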